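\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{col}[thrm]{Corollary}
\newtheorem{fact}[thrm]{Proposition}
\newtheorem{prob}[thrm]{Problem}
\newtheorem{question}[thrm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{exa}[thrm]{Example}

\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\Int}{Int}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\title[Homeomorphisms of Pixley--Roy hyperspaces]{On the homeomorphism problem for Pixley--Roy hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\PR(X)$ be the space of nonempty finite subsets of a separable metrizable space $X$ with the Pixley--Roy topology. We study a question going back to the 1980s: \textit{When are $\PR(X)$ and $\PR(Y)$ homeomorphic?}

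Wage showed that $\PR(\RR)$ is homogeneous, and Norden and Mashburn showed that large classes of graphs have homeomorphic hyperspaces. We determine all $X$ for which $\PR(X)$ is homogeneous; these include all homogeneous spaces. We answer the question for every such $X$ and every separable metrizable $Y$, and also for polyhedra. In particular, the spaces $\PR(\RR^n)$ are pairwise non-homeomorphic, although for $n\geq 2$ they are all locally homeomorphic.
\end{abstract}

\maketitle

\section{Introduction}

The Pixley--Roy hyperspace $\PR(X)$ of a space $X$ consists of the nonempty finite subsets of $X$. A basic neighborhood of $A\in\PR(X)$ is formed by the finite sets lying between $A$ and a given open set $U\supseteq A$. Pixley and Roy \cite{PR} introduced $\PR(\RR)$ as an example of a non-separable Moore space with the countable chain condition. After the work of van Douwen \cite{vD} the construction became a standard tool of general topology. Many properties of $\PR(X)$ have been expressed in terms of $X$, but much less is known about the following problem (cf.\ \cite{Wa}, \cite{Ma}).

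\begin{prob}\label{p1}
For which spaces $X$ and $Y$ are $\PR(X)$ and $\PR(Y)$ homeomorphic?
\end{prob}

We consider it for separable metrizable spaces. Its most basic instance, and its companion for a single space, are the following.

\begin{prob}\label{p2}
Can $\PR(\RR^m)$ and $\PR(\RR^n)$ be homeomorphic for $m\neq n$?
\end{prob}

\begin{prob}\label{p3}
For which spaces $X$ is $\PR(X)$ homogeneous?
\end{prob}

A homeomorphism of hyperspaces need not come from a map of the underlying spaces. Wage \cite{Wa} proved that $\PR(\RR)$ is homogeneous, so even the cardinality of a finite set need not be preserved. Norden (see \cite{Ma}) showed that one-dimensional polyhedra with finitely many points removed have homeomorphic hyperspaces. Mashburn \cite{Ma} extended this to a class of infinite graphs and identified the hyperspaces of several subsets of $\RR^n$ with each other. In the opposite direction, Daniels \cite{Da} related weak covering properties of $\PR(X)$ to covering properties of the finite powers of $X$. Such properties do not tell Euclidean spaces apart, and we know of no earlier solution of Problem \ref{p2} or Problem \ref{p3}.

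We solve both of these problems, and we solve Problem \ref{p1} whenever one of the two hyperspaces is homogeneous. The answers use the following relation. Write $X\preceq Y$ if $X$ is a countable union of closed sets, each of which has a closed embedding into a finite power of $Y$ such that every point is a whole fiber of one of the coordinate maps. For spaces without isolated points we prove:

\smallskip
\textit{The space $\PR(X)$ is homogeneous if and only if $X\preceq V$ for every nonempty open $V\subseteq X$} (Theorem \ref{homog}).

\smallskip
\textit{Homogeneous hyperspaces $\PR(X)$ and $\PR(Y)$ are homeomorphic if and only if $X\preceq Y\preceq X$ and the spaces $X$, $Y$ contain homeomorphic open sets with meager complements} (see Theorem \ref{main}).

\smallskip
For instance, two non-discrete homogeneous Polish spaces have homeomorphic hyperspaces exactly when they are locally homeomorphic (Corollary \ref{homspaces}). Thus Problem \ref{p2} has a negative answer. Unexpectedly, the obstruction is not local: $\PR(\RR^m)$ and $\PR(\RR^n)$ are locally homeomorphic if and only if $m=n$ or $m,n\geq2$ (Corollary \ref{euclid}). We also extend Norden's theorem to polyhedra of all dimensions (Theorem \ref{poly}). For arbitrary pairs of spaces with non-homogeneous hyperspaces we obtain only necessary conditions.

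Sections 2 and 3 contain notation and elementary facts. In Section 4 we derive the necessary conditions. There we record the continuity of a homeomorphism in countably many closed relations, defined by inclusions between basic neighborhoods, and examine their fibers. For function spaces this technique was used by Okunev \cite{Ok} and by Krupski and Marciszewski \cite[Theorem 4.1]{KM}. In Section 5 we prove an extension theorem for homeomorphisms and deduce the classification. As in \cite{Wa} and \cite{Ma}, homeomorphisms are assembled from pieces, but no cell structure on the spaces is needed. Section 6 deals with Euclidean spaces and polyhedra, and Section 7 contains some examples.

\section{Preliminaries}

The letters $X$, $Y$, $T$ stand for nonempty separable metrizable spaces. In each of them we fix a compatible metric and a countable base closed under finite unions, whose members we call \textit{basic}. The open $\varepsilon$-neighborhood of a set $A$ is denoted by $N(A,\varepsilon)$. The symbol $\oplus$ denotes the topological sum, and $\omega=\{0,1,\dots\}$ is discrete.

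For a finite, possibly empty, set $A\subseteq X$, an open set $U\supseteq A$ and a closed set $M\subseteq X$ we put
\begin{align*}
[A,U]&=\{B\in\PR(X):A\subseteq B\subseteq U\},\\
\langle M\rangle&=\{B\in\PR(X):B\cap M\neq\emptyset\}.
\end{align*}
The sets $[A,U]$ form a base at $A\in\PR(X)$, and $[\emptyset,U]=\PR(U)$. The space $\PR(X)$ is Hausdorff and first countable. We have $A_n\to A$ if and only if, for every $\varepsilon>0$, eventually $A\subseteq A_n\subseteq N(A,\varepsilon)$. By $\PR_0(X)$ we mean $\PR(X)$ with $\emptyset$ added as an isolated point.

Let $f=(f_1,\dots,f_k):T\to X^k$ be an injective map. For $t\in T$ and finite sets $E\subseteq T$, $A\subseteq X$ we write
$$f[t]=\{f_1(t),\dots,f_k(t)\},\qquad f[E]=\bigcup_{t\in E}f[t],\qquad f^*(A)=f^{-1}(A^k).$$
Thus $f^*(A)$ is the finite set of all $t$ with $f[t]\subseteq A$.

\begin{defin}
A closed embedding $f:T\to X^k$ is \textit{sharp} if for every $t\in T$ there is $i\leq k$ with $f_i^{-1}(f_i(t))=\{t\}$. It is \textit{split} if the sets $f_1(T),\dots,f_k(T)$ are pairwise disjoint.

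We write $X\preceq Y$ if $X$ is a countable union of closed sets, each admitting a sharp embedding into some finite power of $Y$.
\end{defin}

The restriction of a sharp embedding to a closed set is again sharp.

\section{Some elementary facts}

The following facts will often be used without reference.

\begin{enumerate}[(A)]\itemsep5pt
\item The sets $[A,U]$ and $\langle M\rangle$ are clopen in $\PR(X)$. The union operation is jointly continuous on $\PR_0(X)$, and $\PR_0(X\oplus Y)$ is naturally homeomorphic to $\PR_0(X)\times\PR_0(Y)$.

\item If $x_n\to x\in A$, then $A\cup\{x_n\}\to A$. If $A_n\to A$ and $x_n\in A_n$, then a subsequence of $(x_n)$ converges to a point of $A$.

\item If $f:T\to X^k$ is a closed embedding, then $E\mapsto f[E]$ and $A\mapsto f^*(A)$ are continuous maps between $\PR_0(T)$ and $\PR_0(X)$. This is clear for the first map. For the second, let $A_n\to A$. Eventually $f^*(A)\subseteq f^*(A_n)$. If $t_n\in f^*(A_n)$ for infinitely many $n$, then by (B) a subsequence of $(f(t_n))$ converges to a point of $A^k$. Since $f$ is a closed embedding, the corresponding points $t_n$ converge to a point of $f^*(A)$. Hence $f^*(A_n)\to f^*(A)$. In particular, $A\mapsto A\cap M$ is continuous for every closed $M\subseteq X$.

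\item If $f$ is split and sharp, then $f^*(f[E])=E$ for all finite $E$. Indeed, let $f[t]\subseteq f[E]$ and $f_i^{-1}(f_i(t))=\{t\}$. As $f$ is split, $f_i(t)\in f_i(E)$, so $t\in E$.

\item Let $\Sigma$ be a topological space with $\Sigma\cong\omega\times\Sigma$. If each of the spaces $P$ and $\Sigma$ is homeomorphic to a clopen subset of the other, then $P\cong\Sigma$. This is the usual decomposition argument. From $P\cong\Sigma\oplus P'$ we get $P\cong\Sigma\oplus P$. From $\Sigma\cong P\oplus P''$ we get $\Sigma\cong(\omega\times P)\oplus(\omega\times P'')\cong P\oplus\Sigma$.
\end{enumerate}

\begin{fact}\label{dom}
\begin{enumerate}[(a)]
\item The relation $\preceq$ is transitive. If $X$ is an $F_\sigma$-subset of $Y$, or if $X$ is a countable union of $F_\sigma$-subsets $X_n\preceq Y$, then $X\preceq Y$.
\item Let $V$ be open in $X$ and $T\preceq V$. Then $T$ is a countable union of closed sets, each admitting a split sharp embedding into a finite power of $X$ with all coordinates in $V$.
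\end{enumerate}
\end{fact}

\begin{proof}
(a) Only transitivity needs an argument. Let $f:F\to Y^k$ be sharp, and let $Y$ be covered by closed sets $Y_j$ with sharp embeddings $g^j$ into powers of $T$. Then $(g^{j_1}\circ f_1,\dots,g^{j_k}\circ f_k)$ is a sharp embedding of the closed set $f^{-1}(Y_{j_1}\times\dots\times Y_{j_k})$. These countably many sets cover $F$.

(b) We may assume that there is a sharp embedding $f:T\to V^k$. Divide $T$ according to which of the equalities $f_i(t)=f_j(t)$ hold. Each part is locally closed, hence a countable union of closed sets. On each of these closed sets we delete the repeated coordinates, and the embedding remains sharp. So we may assume that $f_1(t),\dots,f_k(t)$ are distinct for every $t$. Then $T$ is covered by countably many sets $f^{-1}(L_1\times\dots\times L_k)$, where $L_1,\dots,L_k\subseteq V$ are pairwise disjoint and closed in $X$. The restrictions of $f$ to these sets are as required.
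\end{proof}

\section{Maps of points obtained from maps of hyperspaces}

Let $\Phi:\PR(X)\to\PR(Y)$ be an injection. We denote by $U_\Phi$ the union of all open sets $O\subseteq X$ for which there is an open embedding $g:O\to Y$ with $\Phi(A)=g(A)$ for all $A\in\PR(O)$. These embeddings are determined by the values of $\Phi$ on singletons, so together they form an open embedding of $U_\Phi$ into $Y$.

\begin{thrm}\label{rigid}
Let $A_0\subseteq X$ be finite, possibly empty, and let $\Phi$ be a homeomorphism of $[A_0,X]$ onto a clopen subset of $\PR(Y)$. Then $X\preceq Y$. If moreover $A_0=\emptyset$ and $Y$ has no isolated points, then $X\setminus U_\Phi$ is meager in $X$.
\end{thrm}

\begin{proof}
For $x\in X\setminus A_0$ put $A_x=A_0\cup\{x\}$. Given such an $x$, let $B=\Phi(A_x)$. Since $\Phi$ is continuous and open, we can choose successively basic sets $O_1\supseteq A_x$, $V\supseteq B$ and $O_2$, with $A_x\subseteq O_2\subseteq O_1$, so that
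\begin{equation}\label{chain}
\Phi([A_x,O_2])\subseteq[B,V]\subseteq\Phi([A_x,O_1])\subseteq[B,Y].
\end{equation}
Let $k=|B|$. Choose closures of basic sets $C,L_1,\dots,L_k$ such that $x\in C\subseteq O_2\setminus A_0$, the sets $L_i\subseteq V$ are pairwise disjoint, and each $L_i$ contains a point of $B$.

Only countably many tuples $\tau=(O_1,O_2,V,C,L_1,\dots,L_k)$ arise in this way. Fix one of them. For points $b,b',b^n$ of $L=L_1\times\dots\times L_k$ we write $B,B',B^n$ for the sets of their coordinates. Define
$$\Gamma=\{(x,b)\in C\times L:\text{\eqref{chain} holds for $x$ and $B$}\}.$$

\medskip
\textbf{Claim 1.} The set $\Gamma$ is closed in $X\times Y^k$.
\begin{proof}
Let $(x_n,b^n)\in\Gamma$ converge to $(x,b)\in C\times L$. Take $A\in[A_x,O_1]$. The sets $A\cup\{x_n\}$ belong to $[A_{x_n},O_1]$ and converge to $A$. Hence $B^n\subseteq\Phi(A\cup\{x_n\})\to\Phi(A)$, and (B) gives $B\subseteq\Phi(A)$. If in addition $A\subseteq O_2$, then $\Phi(A)\subseteq\Phi(A\cup\{x_n\})\subseteq V$ for large $n$. This proves the first and the third inclusion in \eqref{chain}.

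Now take $D\in[B,V]$. Then $D\cup B^n\in[B^n,V]$, so $D\cup B^n=\Phi(A^n)$ with $x_n\in A^n\subseteq O_1$. Since $D\cup B^n\to D$ and the range of $\Phi$ is closed, $D=\Phi(A)$ for some $A$, and $A^n\to A$. Therefore $x\in A\subseteq O_1$, which proves the second inclusion.
\end{proof}

\textbf{Claim 2.} Let $(x,b)\in\Gamma$. If $(x,b')\in\Gamma$, then $b'=b$. Moreover, there is $i\leq k$ such that $(x',b')\in\Gamma$ and $b'_i=b_i$ imply $x'=x$.
\begin{proof}
If $(x,b')\in\Gamma$, then $B\in[B,V]\subseteq\Phi([A_x,O_1])\subseteq[B',Y]$. Thus $B'\subseteq B$, and $b'=b$ because the sets $L_i$ are disjoint.

Suppose that for each $i\leq k$ there is $(x_i,b^i)\in\Gamma$ with $x_i\neq x$ and $b^i_i=b_i$. Put $A=A_0\cup\{x_1,\dots,x_k\}$. For every $i$ we have $A\in[A_{x_i},O_2]$, so $\Phi(A)\in[B^i,V]$. It follows that $\Phi(A)\in[B,V]$. The second inclusion in \eqref{chain} now gives $x\in A$, which is false.
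\end{proof}

\textbf{Claim 3.} The set $\Gamma$ is the graph of a sharp embedding $g_\tau:F_\tau\to Y^k$ of a closed set $F_\tau\subseteq X$.
\begin{proof}
By Claim 2 it suffices to show that the projections of $\Gamma$ into $X$ and into $Y^k$ are closed maps. Let $(x_n,b^n)\in\Gamma$. If $x_n\to x$, then $B^n\subseteq\Phi(A_x\cup\{x_n\})\to\Phi(A_x)$, so $(b^n)$ has a convergent subsequence. If $b^n\to b$, then the sets $B\cup B^n\in[B^n,V]$ lie in the closed range of $\Phi$ and converge to $B$. Their preimages therefore converge. They contain the points $x_n$, so $(x_n)$ has a convergent subsequence. In both cases we conclude by Claim 1.
\end{proof}

Every $x\in X\setminus A_0$ belongs to some $F_\tau$ with $\Phi(A_x)=g_\tau[x]$. Since $A_0$ is finite, $X\preceq Y$.

Assume from now on that $A_0=\emptyset$ and that $Y$ has no isolated points.

\medskip
\textbf{Claim 4.} Let $x\in\Int F_\tau$ and $\Phi(\{x\})=g_\tau[x]$. Then $k=1$, and $x$ has a basic neighborhood $O\subseteq F_\tau$ such that $g_\tau\upharpoonright O$ is an open embedding and $\Phi(A)=g_\tau(A)$ for all $A\in[\{x\},O]$.
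\begin{proof}
Write $g=g_\tau$ and $F=F_\tau$. Choose an open set $V'$ with $g[x]\subseteq V'\subseteq V$ and $[g[x],V']\subseteq\Phi([\{x\},\Int F])$. Let $D\in[g[x],V']$ and $A=\Phi^{-1}(D)$. Then $A\subseteq F\subseteq O_2$, so the first inclusion in \eqref{chain} gives $g[t]\subseteq D$ for all $t\in A$. Conversely, if $t\in F$ and $g[t]\subseteq D$, then the second inclusion gives $t\in A$. Hence $\Phi^{-1}(D)=g^*(D)$.

The set $D'=g[g^*(D)]$ lies between $g[x]$ and $D$, so the same formula applies to it. Since $g^*(D')=g^*(D)$, we get $D'=D$. Thus
\begin{equation}\label{induced}
D=g[\Phi^{-1}(D)]\quad\text{for all }D\in[g[x],V'].
\end{equation}
Choose $j$ with $g_j^{-1}(g_j(x))=\{x\}$. If $k\geq2$, then the open set $V'\setminus L_j$ is nonempty, so it contains a point $y\notin g[x]$. By \eqref{induced} for $D=g[x]\cup\{y\}$, there is $t\neq x$ with $g[t]\subseteq D$. But then $g_j(t)\in D\cap L_j=\{g_j(x)\}$, contrary to the choice of $j$. So $k=1$.

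Applying \eqref{induced} to the sets $\{g(x),y\}$, $y\in V'$, we obtain $V'\subseteq g(\Int F)$. Hence $g^{-1}(V')$ is open in $X$, and $g$ maps it homeomorphically onto $V'$. It remains to take a basic set $O$ with $x\in O\subseteq g^{-1}(V')$ and $\Phi([\{x\},O])\subseteq[g[x],V']$, and to use \eqref{induced} once more.
\end{proof}

Consider the countably many pairs $(\tau,O)$ such that $k=1$, the set $O\subseteq F_\tau$ is basic, and $g_\tau\upharpoonright O$ is an open embedding. Put
$$P_{\tau,O}=\{x\in O:\Phi(A)=g_\tau(A)\text{ for all }A\in[\{x\},O]\}.$$
By Claim 4 these sets cover the complement of the meager set $\bigcup_\tau(F_\tau\setminus\Int F_\tau)$. Each $P_{\tau,O}$ is closed in $O$. Indeed, if its points $x_n$ converge to $x\in O$ and $A\in[\{x\},O]$, we can pass to the limit in $\Phi(A\cup\{x_n\})=g_\tau(A\cup\{x_n\})$. Hence $P_{\tau,O}\setminus\Int P_{\tau,O}$ is nowhere dense. Since $\Int P_{\tau,O}\subseteq U_\Phi$, the set $X\setminus U_\Phi$ is meager.
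\end{proof}

\begin{col}\label{local}
If every singleton in $\PR(X)$ has an open neighborhood homeomorphic to an open subset of $\PR(Y)$, then $X\preceq Y$.
\end{col}

\begin{proof}
Let $x\in X$. The given open subset of $\PR(Y)$ contains a neighborhood of the image of $\{x\}$ which is clopen in $\PR(Y)$. A small set $[\{x\},U]$ is mapped into this neighborhood, hence onto a clopen subset of $\PR(Y)$. Theorem \ref{rigid}, applied to the space $U$, gives $U\preceq Y$. Countably many such sets $U$ cover $X$.
\end{proof}

\begin{col}\label{necessary}
Let $X$ and $Y$ have no isolated points. If $\PR(X)$ and $\PR(Y)$ are homeomorphic, then $X\preceq Y\preceq X$, and $X$ and $Y$ contain homeomorphic open sets with meager complements.
\end{col}

\begin{proof}
Apply Theorem \ref{rigid} to a homeomorphism $\Phi$ and to $\Phi^{-1}$. By the definition of these sets, the open embedding induced by $\Phi$ maps $U_\Phi$ onto $U_{\Phi^{-1}}$.
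\end{proof}

For Baire spaces these open sets are dense. For spaces that are meager in themselves they may be empty.

\section{Reductions, rich sets and homogeneous hyperspaces}

An open set $G\subseteq X$ will be called \textit{$T$-rich} if it has no isolated points and $T\preceq V$ for every nonempty open $V\subseteq G$. Open subsets of $T$-rich sets are $T$-rich.

We shall build homeomorphisms by uncovering a finite set in stages. In the next definition, $r(A)$ is the part of $A$ uncovered so far, and $G$ is a region that has not yet been inspected.

\begin{defin}
Let $\cZ\subseteq\PR(X)$ be nonempty and closed under taking finite supersets. A \textit{$T$-reduction} of $\cZ$ is a continuous map $r:\cZ\to\cZ$ with the following properties.
\begin{enumerate}
\item[(R1)] $r(A)\subseteq A$, and $r(B)=r(A)$ whenever $r(A)\subseteq B\subseteq A$.
\item[(R2)] The range $r(\cZ)$ is covered by countably many relatively clopen sets $\cO$, for each of which there is a $T$-rich set $G\subseteq X$ such that
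$$r(A)\cap\overline G\neq\emptyset\quad\text{and}\quad r(A\cup C)=r(A)$$
for all $A\in r^{-1}(\cO)$ and all finite $C\subseteq G$.
\end{enumerate}
\end{defin}

By (R1), a reduction is a retraction.

\begin{thrm}\label{extension}
Let $X\preceq T$ and $Y\preceq T$. Let $r$ and $r'$ be $T$-reductions of $\cZ\subseteq\PR(X)$ and $\cZ'\subseteq\PR(Y)$, respectively. Then every homeomorphism $h:r(\cZ)\to r'(\cZ')$ extends to a homeomorphism of $\cZ$ onto $\cZ'$.
\end{thrm}

\begin{proof}
Call a $T$-reduction $s$ of $\cZ$ an \textit{$\varepsilon$-refinement} of $r$ if
\begin{enumerate}[(i)]
\item $r(A)\subseteq s(A)$ for all $A\in\cZ$;
\item $r(\cZ)$ is an open subset of $s(\cZ)$;
\item $s(A)=r(A)$ implies $A\subseteq N(r(A),\varepsilon)$.
\end{enumerate}
Note that (i) and (R1) give $r\circ s=r$. The main part of the proof is the following statement.

\medskip
$(*)$ \textit{For every $\varepsilon>0$ there are $\varepsilon$-refinements $s$ of $r$ and $s'$ of $r'$, and a homeomorphism $\tilde h:s(\cZ)\to s'(\cZ')$ extending $h$, such that $r'\circ\tilde h=h\circ r$ on $s(\cZ)$.}
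\medskip

A relatively clopen set $\cO\subseteq r(\cZ)$ will be called a \textit{cell} if there are a set $G$ as in (R2), an open set $W$ and a nonempty open set $V$ such that $\overline V\subseteq W\cap G$ and
$$K\subseteq W\setminus\overline V,\qquad W\subseteq N(K,\varepsilon)\qquad\text{for all }K\in\cO.$$

Countably many cells cover $r(\cZ)$. To see this, let $K$ belong to a member $\cO_0$ of the cover in (R2), with rich set $G$. Cover $K$ by basic sets $W_1,\dots,W_m$ of diameter less than $\varepsilon$, each meeting $K$, and let $W$ be their union. The open set $W\cap G$ is nonempty and has no isolated points, so there is a nonempty basic set $V$ with $\overline V\subseteq(W\cap G)\setminus K$. Then
$$\cO_0\cap\PR(W\setminus\overline V)\cap\langle\overline{W_1}\rangle\cap\dots\cap\langle\overline{W_m}\rangle$$
is a cell containing $K$, and there are countably many sets of this form.

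The same applies to $r'$, and clopen subsets of cells are cells. So $r(\cZ)$ has a countable partition into cells $\cO$ such that each $h(\cO)$ is a cell for $r'$. The sets $r^{-1}(\cO)$ form a clopen partition of $\cZ$, and we shall define $s$ on each of them separately, mapping it into itself.

Fix such a cell $\cO$ with its sets $G$, $W$, $V$. Choose a point $z\in V$, a sequence of distinct points of $V\setminus\{z\}$ converging to $z$, and a nonempty open set $V_0\subseteq V$ containing neither $z$ nor any term of the sequence. The terms of the sequence will be called \textit{markers}. Put
$$S=(X\setminus W)\cup\{z\},\qquad D=(X\setminus W)\cup\overline V.$$
These sets are closed, and every $K\in\cO$ is disjoint from $D$. Make the corresponding choices in $Y$ for $h(\cO)$, and denote them by primes.

We have $S,S'\preceq T$ and $T\preceq V_0,V_0'$. By Proposition \ref{dom}, after passing to common refinements, there are countable covers $(T_j)_{j\in J}$ of $S$ and $(T_j)_{j\in J'}$ of $S'$ by nonempty closed subsets with the following property. Every $T_j$ has a split sharp embedding $e_j$ into a power of $X$ with coordinates in $V_0$, and also one into a power of $Y$ with coordinates in $V_0'$. We take $J$ and $J'$ disjoint and put
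$$I=J\cup J',\qquad \Omega=\{*\}\oplus\bigoplus_{(j,m)\in I\times\omega}\PR(T_j).$$
The space $\Omega$ is the same for both sides. We describe the rest of the construction in $X$ only.

Enumerate the markers bijectively as $z_q$, $q\in I\times\omega$. Let $Q$ be the disjoint union of $J$ and $I\times\omega$, ordered in type $\omega$. For $q\in Q$ define a split sharp embedding $f_q$ of a space $T_q$ into a power of $X$:
\begin{itemize}
\item if $q\in J$, then $f_q$ is the inclusion of $T_q\subseteq S$ into $X$;
\item if $q=(j,m)\in I\times\omega$, then $T_q=T_j$ and $f_q(t)=(z_q,e_j(t))$.
\end{itemize}
All coordinates of these maps lie in $D$, so $f_q^*(A)$ depends only on $A\cap D$.

Let $\cZ_*$ consist of those $A\in r^{-1}(\cO)$ for which all the sets $f_q^*(A)$ are empty. Let $\cZ_q$ consist of those $A\in r^{-1}(\cO)$ for which $q$ is the first index with $f_q^*(A)\neq\emptyset$. Define
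$$s(A)=\begin{cases}r(A)&\text{if }A\in\cZ_*,\\ r(A)\cup f_q[f_q^*(A)]&\text{if }A\in\cZ_q.\end{cases}$$

\textbf{Claim 1.} The map $s$, defined in this way over all cells of the partition, is an $\varepsilon$-refinement of $r$.
\begin{proof}
Each $\cZ_q$ is open by (C). Let $A\in\cZ_*$. Then $A\cap S=\emptyset$, and in particular $z\notin A$. So some open set $U\supseteq A$ misses $S$ and contains only finitely many markers. All but finitely many maps $f_q^*$ are identically empty on $\PR(U)$, and each of the others is empty on a neighborhood of $A$. Hence $\cZ_*$ is open too, and $s$ is continuous.

Clearly $r(A)\subseteq s(A)\subseteq A$. Let $s(A)\subseteq B\subseteq A$. Then $r(B)=r(A)$ and $f_p^*(B)\subseteq f_p^*(A)$ for all $p$. If $A\in\cZ_q$, then also $f_q^*(B)=f_q^*(A)$. So $B$ lies in the same piece as $A$, and $s(B)=s(A)$. This proves (R1) and (i), and shows that $s$ maps each of the pieces $\cZ_*$, $\cZ_q$ into itself.

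For (R2) we use the relatively clopen set $s(\cZ)\cap r^{-1}(\cO)$, whose preimage under $s$ is $r^{-1}(\cO)$, and the rich set $G\setminus D$. For $A\in r^{-1}(\cO)$, the set $r(A)$ meets $\overline G$ and misses the closed set $D$, so it meets $\overline{G\setminus D}$. Adding to $A$ finitely many points of $G\setminus D$ changes neither $r(A)$ nor any $f_q^*(A)$, so it does not change $s(A)$.

Members of $\cO$ miss $D$, so $\cO\subseteq\cZ_*$ and $\cO=s(\cZ)\cap\cZ_*$. This gives (ii). Finally, if $A\in\cZ_q$, then $s(A)$ meets $D$ and differs from $r(A)$. Thus $s(A)=r(A)$ implies $A\in\cZ_*$, and then $A\subseteq W\subseteq N(r(A),\varepsilon)$.
\end{proof}

\textbf{Claim 2.} There is a homeomorphism $\theta:s(r^{-1}(\cO))\to\cO\times\Omega$ whose first coordinate is $r$ and which satisfies $\theta(K)=(K,*)$ for $K\in\cO$.
\begin{proof}
The domain is the topological sum of $\cO$ and the sets $s(\cZ_q)$. Let $\cN_q$ be the set of all $(K,E)\in\cO\times\PR(T_q)$ such that
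\begin{equation}\label{admissible}
r(K\cup f_q[E])=K\qquad\text{and}\qquad f_p^*(f_q[E])=\emptyset\text{ for all }p<q.
\end{equation}
Since $K\cap D=\emptyset$, we have $f_p^*(K\cup f_q[E])=f_p^*(f_q[E])$ for all $p$. For $p=q$ this set equals $E$, by (D). It follows that $(K,E)\mapsto K\cup f_q[E]$ is a homeomorphism of $\cN_q$ onto $s(\cZ_q)$, with inverse $A\mapsto(r(A),f_q^*(A))$.

The set $\cN_q$ is clopen in $\cO\times\PR(T_q)$. The second condition in \eqref{admissible} is clopen by (C), as it involves finitely many $p$. The first is equivalent to the clopen condition $r(K\cup f_q[E])\cap D=\emptyset$. Indeed, the latter implies $r(K\cup f_q[E])\subseteq K$, and then (R1) gives $r(K\cup f_q[E])=r(K)=K$.

If $q\in I\times\omega$, then $f_q[E]\subseteq\{z_q\}\cup V_0$. This set lies in $G$ and misses both $S$ and all other markers. Hence in this case $\cN_q=\cO\times\PR(T_q)$.

It remains to absorb the summands $\cN_j$, $j\in J$. For $j\in J$ and $(K,E)\in\cN_j$, move the point $(K,E)$ from the summand with index $j$ to the one with index $(j,0)$, and from the summand with index $(j,m)$ to the one with index $(j,m+1)$, for every $m$. Leave all other points fixed. As $\cN_j$ is clopen, this defines a homeomorphism
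$$\bigoplus_{q\in Q}\cN_q\longrightarrow\bigoplus_{(j,m)\in I\times\omega}\cO\times\PR(T_j)$$
which preserves the coordinate $K$. Adding the summand $\cO$, we obtain $\theta$.
\end{proof}

The same construction in $Y$, with $J'$ in place of $J$, gives $s'$ and a homeomorphism $\theta'$ onto $h(\cO)\times\Omega$. Over each cell we put $\tilde h=(\theta')^{-1}\circ(h\times\mathrm{id}_\Omega)\circ\theta$. This proves $(*)$.

Now start with $r_0=r$, $r_0'=r'$, $h_0=h$ and apply $(*)$ repeatedly. We obtain $2^{-n}$-refinements $r_{n+1}$ of $r_n$ and $r'_{n+1}$ of $r'_n$, and homeomorphisms $h_n$ between the increasing ranges $\cH_n=r_n(\cZ)$ and $\cH'_n=r'_n(\cZ')$, each extending the preceding one.

For $A\in\cZ$ the sets $r_n(A)\subseteq A$ increase, so they stabilize. By (iii) their final value is $A$. Hence $\cZ=\bigcup_n\cH_n$, and likewise $\cZ'=\bigcup_n\cH_n'$. So $\Psi=\bigcup_nh_n$ is a bijection of $\cZ$ onto $\cZ'$. By (R1), $r_n\circ r_m=r_n$ for $m\geq n$, and similarly for the maps $r_n'$. For $A\in\cH_{m+1}$ and $m\geq n$ this gives
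$$r_n'(\Psi(A))=r_n'(r_m'(\Psi(A)))=r_n'(\Psi(r_m(A))).$$
By induction on $m$ we conclude that
\begin{equation}\label{commute}
r_n'\circ\Psi=h_n\circ r_n\quad\text{for all }n.
\end{equation}

\textbf{Claim 3.} We have $A_i\to A$ in $\cZ$ if and only if $r_n(A_i)\to r_n(A)$ for every $n$. The same holds in $\cZ'$.
\begin{proof}
One implication is the continuity of $r_n$. For the other, take any $n$ with $A\in\cH_n$. Then $r_{n+1}(A_i)\to A$. By (ii), for large $i$ we have $r_{n+1}(A_i)\in\cH_n$, that is, $r_{n+1}(A_i)=r_n(A_i)$. Since also $r_n(A_i)\to A$, condition (iii) gives, for large $i$,
$$A\subseteq r_n(A_i)\subseteq A_i\subseteq N(r_n(A_i),2^{-n})\subseteq N(A,2^{-n+1}).$$
As $n$ can be arbitrarily large, $A_i\to A$.
\end{proof}

By \eqref{commute} and Claim 3, both $\Psi$ and $\Psi^{-1}$ are continuous.
\end{proof}

\begin{fact}\label{anchored}
Let $X,Y\preceq T$, and let $G\subseteq X$ and $G'\subseteq Y$ be $T$-rich.
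\begin{enumerate}[(a)]
\item If $A\in\PR(X)$ meets $\overline G$ and $B\in\PR(Y)$ meets $\overline{G'}$, then for all open $U\supseteq A$ and $V\supseteq B$ there is a homeomorphism of $[A,U]$ onto $[B,V]$ taking $A$ to $B$.
\item If $M\subseteq\overline G$ and $M'\subseteq\overline{G'}$ are nonempty, closed and meager in $X$ and $Y$, respectively, then $\langle M\rangle$ and $\langle M'\rangle$ are homeomorphic.
\end{enumerate}
\end{fact}

\begin{proof}
(a) Apply Theorem \ref{extension} to the spaces $U$ and $V$ and to the constant reductions with values $A$ and $B$. The rich sets are $G\cap U$ and $G'\cap V$.

(b) All the sets $[A,U]$ and $[B,V]$ considered in (a) are homeomorphic to a single space $\Lambda$. Put $\Sigma=\omega\times\Lambda$. By symmetry it suffices to prove that $\langle M\rangle\cong\Sigma$. We use (E).

Choose distinct points $a,a_0,a_1,\ldots\in G$ with $a_n\to a_0$. The clopen subset $[\{a\},X]\cap\langle\{a_n:n\in\omega\}\rangle$ of $[\{a\},X]$ is the disjoint union of the open sets $[\{a,a_n\},X\setminus\{a_i:i<n\}]$. So $\Lambda$ contains a clopen copy of $\Sigma$. Hence so does $\langle M\rangle$, which contains $[\{x\},X]\cong\Lambda$ for any $x\in M$.

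Next write $M=\bigcup_nF_n$ with $F_n$ closed and nowhere dense in $X$, and put $X_n=X\setminus\bigcup_{i<n}F_i$. Then $\langle M\rangle$ is the topological sum of the sets $\cZ_n=\PR(X_n)\cap\langle F_n\rangle$. Suppose that $\cZ_n\neq\emptyset$. The rich set $G_n=G\cap X_{n+1}$ is dense in $G$; pick $c\in G_n$. Working in the space $X_n$, we see that $A\mapsto A\cap F_n$ is a $T$-reduction of $\cZ_n$, and that $A\mapsto(A\cap F_n)\cup\{c\}$ is a $T$-reduction of $\cZ_n\cap[\{c\},X_n]$. In both cases (R2) holds with the single rich set $G_n$. The two ranges are homeomorphic via $K\mapsto K\cup\{c\}$. By Theorem \ref{extension}, $\cZ_n$ is homeomorphic to a clopen subset of $[\{c\},X_n]\cong\Lambda$. Thus $\langle M\rangle$ is homeomorphic to a clopen subset of $\Sigma$.
\end{proof}

If $X$ has an isolated point, then so does $\PR(X)$, and $\PR(X)$ is homogeneous exactly when $X$ is discrete. The next theorem therefore solves Problem \ref{p3}.

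\begin{thrm}\label{homog}
Let $X$ have no isolated points. Then $\PR(X)$ is homogeneous if and only if $X\preceq V$ for every nonempty open $V\subseteq X$.
\end{thrm}

\begin{proof}
If $\PR(X)$ is homogeneous, then each of its points has an open neighborhood homeomorphic to an open subset of $\PR(V)$, and Corollary \ref{local} applies. Conversely, suppose that $X$ is $X$-rich. Distinct $A,B\in\PR(X)$ have disjoint clopen neighborhoods $[A,U]$ and $[B,V]$. Interchange them by a homeomorphism from Proposition \ref{anchored}(a) and its inverse, and fix all other points.
\end{proof}

\begin{col}\label{homhom}
If $X$ is homogeneous, then so is $\PR(X)$.
\end{col}

\begin{proof}
The discrete case is trivial. Otherwise $X$ has no isolated points, and it is covered by countably many open copies of any given nonempty open set.
\end{proof}

We can now prove the main result. Nothing is assumed about $Y$ beyond separability and metrizability.

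\begin{thrm}\label{main}
Suppose that $X$ has no isolated points and $\PR(X)$ is homogeneous. Then $\PR(Y)$ is homeomorphic to $\PR(X)$ if and only if the following conditions hold:
\begin{enumerate}[(a)]
\item $Y$ has no isolated points, $Y\preceq X$, and $X\preceq V$ for every nonempty open $V\subseteq Y$;
\item $X$ and $Y$ contain homeomorphic open sets, possibly empty, with meager complements.
\end{enumerate}
Condition (a) alone holds if and only if every point of $\PR(Y)$ has an open neighborhood homeomorphic to an open subset of $\PR(X)$.
\end{thrm}

\begin{proof}
We begin with the last assertion. Assume the local condition. Since $\PR(X)$ has no isolated points, neither has $Y$. Corollary \ref{local} gives $Y\preceq X$. Let $V\subseteq Y$ be nonempty and open. Some point of $\PR(X)$ has an open neighborhood homeomorphic to an open subset of $\PR(V)$. By homogeneity every point does, so $X\preceq V$ by Corollary \ref{local}. Conversely, assume (a). Then $Y$ is $X$-rich, and so is $X$ by Theorem \ref{homog}. The local condition follows from Proposition \ref{anchored}(a) with $T=X$.

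If the hyperspaces are homeomorphic, then (a) holds by the above and (b) holds by Corollary \ref{necessary}. Finally, assume (a), and let $U\subseteq X$ and $U'\subseteq Y$ be as in (b). After deleting a point from $U$ and its image from $U'$, if necessary, both complements are nonempty. We have
$$\PR(X)=\PR(U)\oplus\langle X\setminus U\rangle,\qquad \PR(Y)=\PR(U')\oplus\langle Y\setminus U'\rangle.$$
The first summands are homeomorphic because $U\cong U'$. The second ones are homeomorphic by Proposition \ref{anchored}(b).
\end{proof}

If $Y$ has no isolated points and $\PR(Y)$ is also homogeneous, then by Theorem \ref{homog} condition (a) reduces to $X\preceq Y\preceq X$. This is the form stated in the introduction.

\begin{col}\label{homspaces}
Let $X$ and $Y$ be homogeneous and non-discrete.
\begin{enumerate}[(a)]
\item If $X$ is not meager in itself, then $\PR(X)\cong\PR(Y)$ if and only if $X$ and $Y$ are locally homeomorphic.
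\item If $X$ is meager in itself, then $\PR(X)\cong\PR(Y)$ if and only if $Y$ is meager in itself and $X\preceq Y\preceq X$.
\end{enumerate}
\end{col}

\begin{proof}
Part (b) and the necessity in (a) follow directly from Corollary \ref{homhom} and Theorem \ref{main}. Let $X$ and $Y$ be locally homeomorphic. Then $X\preceq Y\preceq X$. Moreover, any nonempty open sets $U\subseteq X$ and $V\subseteq Y$ contain homeomorphic nonempty open sets which are not dense in $U$ and $V$, respectively. So we can choose inductively pairwise disjoint open sets $U_n\subseteq X$ and pairwise disjoint open sets $V_n\subseteq Y$, with $U_n\cong V_n$, such that no finite union is dense on either side. At even steps we make the union of the sets $U_n$ meet the next nonempty basic set of $X$, and at odd steps we do the same in $Y$. Then $\bigcup_nU_n$ and $\bigcup_nV_n$ are homeomorphic dense open sets, and Theorem \ref{main} applies.
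\end{proof}

\section{Euclidean spaces and polyhedra}

We first compute the relation $\preceq$ for Euclidean spaces. The existence of the sharp embeddings in the next proposition is essentially due to Sternfeld \cite{St}, who works with maps into dendrites. We give a direct proof. It uses Ostrand's theorem \cite{Os}: if $K$ is a compact metric space with $\dim K\leq n$ and $\delta>0$, then there are finite families $\mathcal C_0,\dots,\mathcal C_n$, each consisting of pairwise disjoint closed sets of diameter less than $\delta$, which together cover $K$.

\begin{fact}\label{plane}
We have $X\preceq\RR^2$ if and only if $X$ is a countable union of finite-dimensional compacta. On the other hand, $\RR^2\not\preceq\RR$.
\end{fact}

\begin{proof}
The necessity in the first assertion is clear. For the sufficiency we show that a compact metric space $K$ with $\dim K\leq n$ has a sharp embedding into $(\RR^2)^{n+1}$.

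Let $\mathcal F_0$ be the set of continuous maps $K\to\RR^2$ whose image lies in a finite union of segments, and let $\mathcal F$ be its uniform closure. Let $\mathcal G_\varepsilon$ be the set of all $(f_0,\dots,f_n)\in\mathcal F^{n+1}$ such that for every $x\in K$ there is $i$ with $f_i^{-1}(f_i(x))\subseteq N(\{x\},\varepsilon)$. By compactness of $K$ the complement of $\mathcal G_\varepsilon$ is closed. We check that $\mathcal G_\varepsilon$ is dense.

Let $\eta>0$, and let $f_0,\dots,f_n\in\mathcal F_0$ have images in a finite union of segments $P$. Cover $P$ by finitely many sets $P\cap N(\{p\},\rho)$, with $p\in P$ and $\rho<\eta$, which are star-shaped about their centers $p$. Choose $\delta\in(0,\varepsilon)$ such that each $f_i$ maps every set of diameter less than $\delta$ into one of these stars. Take $\mathcal C_0,\dots,\mathcal C_n$ from Ostrand's theorem.

Fix $i$. Enlarge the sets $C\in\mathcal C_i$ to pairwise disjoint open sets $O_C$ of diameter less than $\delta$. Let $p_C$ be the center of a star containing $f_i(O_C)$. By general position, choose points $q_C\notin P$ within $\eta$ of $p_C$ so that $q_C$ does not lie on the segment from $p_{C'}$ to $q_{C'}$ for $C'\neq C$. Let $u:K\to[0,2]$ be continuous, equal to $2$ on $\bigcup\mathcal C_i$ and to $0$ outside $\bigcup_CO_C$. Put $f_i'=f_i$ outside $\bigcup_CO_C$, and for $x\in O_C$ put
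$$f_i'(x)=\begin{cases}(1-u(x))f_i(x)+u(x)p_C&\text{if }u(x)\leq1,\\(2-u(x))p_C+(u(x)-1)q_C&\text{if }u(x)\geq1.\end{cases}$$
Then $f_i'\in\mathcal F_0$, $\|f_i'-f_i\|\leq2\eta$ and $C\subseteq(f_i')^{-1}(q_C)\subseteq O_C$. Hence $(f_0',\dots,f_n')\in\mathcal G_\varepsilon$.

By the Baire theorem there is $f\in\bigcap_{m\geq1}\mathcal G_{1/m}$. For each $x\in K$ some index $i$ works for infinitely many $m$, and then $f_i^{-1}(f_i(x))=\{x\}$. So $f$ is injective, and it is a sharp embedding.

Suppose finally that $\RR^2\preceq\RR$. By the Baire theorem some closed disc has a sharp embedding $f$ into some $\RR^k$. A disc with one point removed is connected, so a point forming a whole fiber of $f_i$ is the unique point of maximum or of minimum of $f_i$. The disc would then have at most $2k$ points.
\end{proof}

The following corollary contains the solution of Problem \ref{p2}.

\begin{col}\label{euclid}
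Let $m,n\geq1$. The spaces $\PR(\RR^m)$ and $\PR(\RR^n)$ are homeomorphic if and only if $m=n$. They are locally homeomorphic if and only if $m=n$ or $m,n\geq2$.
\end{col}

\begin{proof}
The first assertion follows from Corollary \ref{homspaces} and the invariance of dimension. The second follows from the last part of Theorem \ref{main} and Proposition \ref{plane}.
\end{proof}

Every nonempty separable $n$-manifold, $n\geq1$, has a dense open subset homeomorphic to $\omega\times\RR^n$: take the union of a maximal infinite disjoint family of open $n$-cells.

\begin{col}\label{recognition}
Let $Y$ be a Baire space.
\begin{enumerate}[(a)]
\item For $n\geq2$, we have $\PR(Y)\cong\PR(\RR^n)$ if and only if $Y$ is a countable union of finite-dimensional compacta and some dense open subset of $Y$ is an $n$-manifold.
\item We have $\PR(Y)\cong\PR(\RR)$ if and only if $Y\preceq\RR$ and some dense open subset of $Y$ is a $1$-manifold.
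\end{enumerate}
\end{col}

\begin{proof}
Apply Theorem \ref{main} with $X=\RR^n$. By the observation above, its condition (b) says that $Y$ has a dense open subset which is an $n$-manifold. In that case every nonempty open subset of $Y$ contains an open copy of $\RR^n$, so condition (a) reduces to $Y\preceq\RR^n$. For $n\geq2$ use Proposition \ref{plane}.
\end{proof}

By a \textit{polyhedron} we mean the space of a countable locally finite simplicial complex without isolated vertices. Let $\Delta(X)$ be the set of dimensions of the maximal simplices of a polyhedron $X$. Equivalently, $n\in\Delta(X)$ if and only if $X$ contains an open copy of $\RR^n$. The hyperspaces in the next theorem need not be homogeneous.

\begin{thrm}\label{poly}
For polyhedra $X$ and $Y$, the spaces $\PR(X)$ and $\PR(Y)$ are homeomorphic if and only if $\Delta(X)=\Delta(Y)$.
\end{thrm}

\begin{proof}
The set $\Delta(X)$ can be read off from any dense open subset of $X$, so the necessity follows from Corollary \ref{necessary}. We show that $\Delta(X)$ determines $\PR(X)$. If $\Delta(X)=\{1\}$, then $\PR(X)\cong\PR(\RR)$ by Corollary \ref{recognition}(b).

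Otherwise let $G$ be the union of the open maximal simplices of dimension at least $2$. It is $\RR^2$-rich, and $X\preceq\RR^2$. Choose a dense open set $W\subseteq G$ homeomorphic to the sum of the spaces $\omega\times\RR^n$ over $n\in\Delta(X)\setminus\{1\}$. Put $M=\overline G\setminus W$ and $X_1=X\setminus\overline G$. Then
$$\PR(X)=\langle M\rangle\oplus\PR(W\oplus X_1).$$
The set $M$ is nonempty, closed and nowhere dense. By Proposition \ref{anchored}(b), the topological type of $\langle M\rangle$ does not depend on $X$. If $1\notin\Delta(X)$, then $X_1=\emptyset$. If $1\in\Delta(X)$, then $X_1$ is a nonempty open subset of a one-dimensional polyhedron, and $\PR(X_1)\cong\PR(\RR)$ by Corollary \ref{recognition}(b). In both cases the space
$$\PR(W\oplus X_1)\cong\big(\PR_0(W)\times\PR_0(X_1)\big)\setminus\{(\emptyset,\emptyset)\}$$
is determined by $\Delta(X)$.
\end{proof}

\section{Further remarks on the classification}

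Although it distinguishes Euclidean spaces, the hyperspace does not determine dimension.

\begin{exa}
For $n\geq2$ the groups $\QQ\times\RR^n$ are meager in themselves. By Proposition \ref{plane} and Corollary \ref{homspaces}(b), they all have homeomorphic hyperspaces.

There are also compact examples. In $[0,1]^n\times[0,1]$, $n\geq2$, let $Y$ be the union of the cube $[0,1]^n\times\{0\}$ and of $2$-discs $D_i\subseteq[0,1]^n\times\{1/i\}$ whose diameters tend to $0$ and which accumulate at every point of that cube. Then $\dim Y=n$, but $\PR(Y)\cong\PR(\RR^2)$ by Corollary \ref{recognition}.
\end{exa}

\begin{remark}
If $X$ has no isolated points and is not meager in itself, then $\PR(X)$ is not homeomorphic to its square. Indeed, $\PR(X)^2$ is homeomorphic to a clopen subset of $\PR(X\oplus X)$ containing no singletons. A homeomorphism $\Phi$ of $\PR(X)$ onto this set would have $U_\Phi=\emptyset$, contrary to Theorem \ref{rigid}.
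\end{remark}

Without homogeneity of both hyperspaces, the conditions of Corollary \ref{necessary} are not sufficient.

\begin{exa}
Let $X=\QQ\times\RR$ and $Y=X\oplus\QQ$. Both spaces are meager in themselves, and $X\preceq Y\preceq X$. However, $\PR(Y)$ has a nonempty countable open subset, while $\PR(X)$ has none.
\end{exa}

Theorem \ref{poly} treats one non-homogeneous case. We leave the following one open.

\begin{question}
Is there a comparable classification of the spaces $\PR(X)$ for all compact metrizable $X$?
\end{question}

\end{document}
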